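\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Arbitrarily large singular solutions for the constant $Q$-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\begin{center}{\bf Abstract}\end{center}
We study positive solutions of the constant $Q$-curvature equation
$$
(-\Delta)^m u=u^{\frac{n+2m}{n-2m}}\qquad\text{in } B_1\setminus\{0\}\subset\R^n .
$$
We prove that if $m\ge3$ and $n>2m$, or if $m=2$ and $5\le n\le15$, then there are solutions which exceed any prescribed continuous function of $|x|$ along a sequence tending to the origin. Thus no estimate of the blow-up rate holds. By contrast, the bound $u=O(|x|^{-(n-2m)/2})$ was proved by Caffarelli, Gidas and Spruck for $m=1$, and by Jin and Xiong for $m\ge2$ under sign conditions on the intermediate Laplacians. The earlier counterexamples to this bound concern $m=2$ and grow like a power of $1/|x|$.
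\end{minipage}
\end{center}

\section{Introduction}

Let $B_r$ be the ball of radius $r$ about the origin of $\R^n$, and let $m$ be an integer with $1\le m<n/2$. This paper concerns the size, near the origin, of positive solutions of
\begin{equation}\label{main}
(-\Delta)^m u=u^{\frac{n+2m}{n-2m}}\qquad\text{in } B_1\setminus\{0\}.
\end{equation}
The equation says that the metric $u^{4/(n-2m)}|dx|^2$ has constant positive $Q$-curvature of order $2m$.

When $m=1$, Caffarelli, Gidas and Spruck \cite{CGS} proved that every positive solution is asymptotically radial and satisfies
\begin{equation}\label{bound}
u(x)=O(|x|^{-\frac{n-2m}{2}})\qquad\text{as } x\to0 .
\end{equation}
This estimate is sensitive to a coefficient. For $n\ge6$, Taliaferro \cite{T} found positive functions $K\in C^1$ for which $-\Delta u=Ku^{(n+2)/(n-2)}$ has arbitrarily large singular solutions. Du and Yang \cite{DY} did the same for $(-\Delta)^mu=Ku^{(n+2m)/(n-2m)}$ with $n\ge2m+4$, and Du, Yang and Yang \cite{DYY} recently reached $n=2m+3$. In these works $K$ is produced together with $u$, and it is not constant near the singularity.

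When $m\ge2$ and the coefficient is constant, the entire solutions were classified by Lin \cite{L} and Wei and Xu \cite{WX}. For $m=2$, the solutions in $\R^n\setminus\{0\}$ were classified by Frank and K\"onig \cite{FK}. For the local problem \eqref{main}, Jin and Xiong \cite{JX} proved \eqref{bound} and asymptotic radial symmetry under the assumption
\begin{equation}\label{sign}
(-\Delta)^ju\ge0,\qquad j=1,\dots,m-1 .
\end{equation}
Huang, Li and Pu \cite{HLP} showed that, near a nonremovable singularity, \eqref{sign} is equivalent to $\liminf_{x\to0}u>0$. For $m=2$ and $n\ge5$, Wei, Yang and Yang \cite{WYY} and Huang, Li and Pu \cite{HLP} constructed solutions which violate both \eqref{sign} and \eqref{bound}. Their bubbles lie on polygons with geometrically decreasing radii, and the peaks have height of order $|x|^{-(n-4+\beta)}$ for some $2<\beta<4$.

These results leave two questions. Can \eqref{bound} fail when $m\ge3$? Does some weaker bound, for instance a power of $1/|x|$, hold for all positive solutions of \eqref{main}? Our main result is as follows.

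\begin{theorem}\label{T1}
Suppose that $m\ge3$ and $n>2m$, or that $m=2$ and $5\le n\le15$. Let $\varphi:(0,1)\to(0,\infty)$ be continuous. Then Eq.~\eqref{main} has a positive solution $u\in C^\infty(B_1\setminus\{0\})$ such that
$$
\limsup_{x\to0}\frac{u(x)}{\varphi(|x|)}=\infty\qquad\text{and}\qquad\liminf_{x\to0}u(x)=0 .
$$
\end{theorem}

\begin{remark}
In particular, \eqref{sign} cannot be omitted from the theorem of Jin and Xiong for any $m\ge3$ and $n>2m$. The Kelvin transform turns Theorem \ref{T1} into a statement on exterior domains: positive solutions outside a ball can exceed any prescribed rate along a sequence tending to infinity.
\end{remark}

The solution in Theorem \ref{T1} is a limit of solutions without singularities. These are supplied by the next result.

\begin{theorem}\label{T2}
Let $m,n$ be as in Theorem \ref{T1}. There is a nonempty set $\mathcal S$ of pairs $(u,\varrho_0)$ with the following properties.
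\begin{itemize}
\item[(a)] The function $u\in C^{2m}(B_{\varrho_0})$ solves $(-\Delta)^mu=u^{\frac{n+2m}{n-2m}}$ in $B_{\varrho_0}$, vanishes at the origin, and is positive elsewhere.
\item[(b)] Let $(u,\varrho_0)\in\mathcal S$ and $0<\varepsilon<\varrho<\varrho_0$, and let $\varphi:(0,\varepsilon)\to(0,\infty)$ be continuous. Then there are $(\tilde u,\varrho)\in\mathcal S$ and $\xi\in B_\varepsilon\setminus\{0\}$ such that
$$
|\tilde u-u|\le\varepsilon u\quad\text{in }B_\varrho\setminus B_\varepsilon,\qquad \tilde u(\xi)>\varphi(|\xi|).
$$
\end{itemize}
\end{theorem}

To deduce Theorem \ref{T1}, take $(u^{(0)},2\varrho)\in\mathcal S$. By scaling, it is enough to work in $B_\varrho$ with a given continuous $\varphi$ on $(0,\varrho)$. Apply (b) successively with radii $(1+2^{-i})\varrho$, functions $i\varphi$, and numbers $\varepsilon_i<\min\{2^{-i-2},\varrho\}$. This gives solutions $u^{(i)}$ and points $\xi^{(i)}$. By (a) we can also choose $y^{(i)}\in B_{\varepsilon_i}\setminus\{0\}$ with $u^{(i)}(y^{(i)})<1/i$. We require $\varepsilon_{i+1}<\min\{|\xi^{(i)}|,|y^{(i)}|\}$. Then $u^{(i)}$ converges locally uniformly in $B_\varrho\setminus\{0\}$, and the limit $u$ satisfies $u^{(i)}/2\le u\le2u^{(i)}$ for $|x|\ge\varepsilon_{i+1}$. So $u$ is a positive solution, smooth by elliptic regularity, with $u(\xi^{(i)})\ge\frac i2\varphi(|\xi^{(i)}|)$ and $u(y^{(i)})\le2/i$.

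\begin{remark}
Our proof does not cover $m=2$, $n\ge16$. It needs the exponent $\sigma$ in \eqref{exponents} to be positive, and this fails in those dimensions. We do not know whether arbitrarily large solutions exist there.
\end{remark}

Theorem \ref{T2} is proved in the next section. We start from the idea of Taliaferro \cite{T} and Du and Yang \cite{DY}: place bubbles at points tending to the origin, choose the height of each after its distance to the origin, and add a correction. There the remaining error is absorbed into $K$. With a constant coefficient, a very high bubble must instead sit near a double zero of the rest of the solution. The problem is therefore to keep producing new zeros.

The solutions in $\mathcal S$ vanish to sixth order along two pairs of lines through the origin. The angle within each pair is chosen so that two bubbles, one on each line, are in equilibrium to leading order at any small distance from the origin. Inserting such bubbles changes the ratio of the two sixth order coefficients by one of two expanding maps. Hence an arbitrarily small perturbation, followed by a long sequence of insertions, can bring this ratio exactly to a value at which a new zero appears. We reach this value twice. The first zero receives a bubble of arbitrary height. The second receives a bubble which absorbs the residual force passed along the sequence.

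Three devices used below already appear in \cite{WYY,HLP} for $m=2$: subtracting Taylor polynomials from the bubbles, balancing the value and gradient of the regular parts, and adding a nonnegative polyharmonic polynomial which vanishes where the bubbles lie. The use of expansion to turn a small perturbation into an exact coincidence is borrowed from the theory of homoclinic tangencies; see \cite{GTS}. Lemma \ref{outer} is a Runge type duality argument, and Lemma \ref{inner} is a Lyapunov--Schmidt reduction.

\section{Proof of Theorem \ref{T2}}

We put $s=n-2m$, $\nu=s/2$, $p=(n+2m)/s$, and
\begin{equation}\label{exponents}
k=\begin{cases}4,&m\ge3,\\2,&m=2,\end{cases}\qquad \sigma=\frac{24}{s}+k-4,\qquad\theta=\frac{29}{4}-2m .
\end{equation}
Our assumptions imply $\sigma>0$ and $kp>\theta$. We write $T_jf$ for the Taylor polynomial of $f$ of degree $j$ at the origin. Let $G$ be the fundamental solution of $(-\Delta)^m$, a positive multiple of $|x|^{-s}$, and let $If=G*f$. The standard bubble $U(y)=c_{n,m}(1+|y|^2)^{-\nu}$ satisfies $U=I(U^p)$. The notation $a\sim b$ means $C^{-1}b\le a\le Cb$, and $\langle y\rangle=(1+|y|^2)^{1/2}$.

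\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} There are seven steps.

\medskip
{\it Step 0. Preliminaries.} We first study the potential of two point charges. Let
$$
\Phi_c(t)=(1-2ct+t^2)^{-\nu}=\sum_{j\ge0}C_j^\nu(c)t^j,
$$
where the series converges for $|t|<1$. The Gegenbauer polynomials $C_j^\nu$ have interlacing zeros, and $|C_j^\nu(c)|<C^\nu_j(1)=\binom{s+j-1}{j}$ for $|c|<1$ and $j\ge1$; see \cite{Sz}. We write $(\nu)_3=\nu(\nu+1)(\nu+2)$.

\begin{lemma}\label{pair}
There is $c_*\in(0,1)$ such that $V=\Phi_1+\Phi_{c_*}=\sum v_jt^j$ satisfies
\begin{equation}\label{balance}
(\nu+6)\Phi_{c_*}(1)=\sum_{j=0}^5(6-j)v_j .
\end{equation}
Moreover, all $v_j$ are positive, $\Lambda:=\sum_{j=0}^5v_j-\Phi_{c_*}(1)>(\nu)_3/3$, and
$$
W(t):=\Lambda t^6+V(t)-T_5V(t)>0\qquad\text{for } t\in\R\setminus\{0,1\}.
$$
\end{lemma}

\begin{proof}
With $X=c^2$ we have
$$
\frac{6}{(\nu)_3}C_6^\nu(c)=-1+(\nu+3)X\Big[6-4(\nu+4)X+\tfrac8{15}(\nu+4)(\nu+5)X^2\Big].
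$$
The bracket is increasing for $X\ge6/(\nu+6)$. At $X=6/(\nu+6)$ it equals $\frac35+\frac{192}5(\frac1{\nu+6}-\frac18)^2$. Hence $C_6^\nu>0$ on $[c_0,1]$, where $c_0^2=6/(\nu+6)$. By interlacing, $C_j^\nu>0$ there for all $j\le6$.

If $c_*$ is replaced by $c_0$, the left side of \eqref{balance} is at most $(\nu+6)(1+6/\nu)^\nu$, and the right side is at least $\binom{s+6}5+6$. The first number is the smaller one. For $s=1,2,3,4$ it is at most $24,49,84,128$, while the second is $27,62,132,258$. For larger $s$, note that $(1+6/\nu)^\nu$ and $\binom{s+6}5/(\nu+6)$ both increase with $s$. The former is below $52$ for $s\le10$ and always below $e^6<404$. The latter exceeds $54$ at $s=5$ and $538$ at $s=11$. Since $\Phi_c(1)\to\infty$ as $c\to1$, \eqref{balance} has a root $c_*\in(c_0,1)$.

By \eqref{balance}, $\Lambda=\sum_{j\le5}\frac{\nu+j}{\nu+6}v_j$. Thus
$$
\Lambda\ge\frac{11}{13}C_5^\nu(1)=\frac{11}{13}\cdot\frac{(s+1)(s+3)}5\cdot\frac{(\nu)_3}3>\frac{(\nu)_3}3 .
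$$
For $0<t<1$, $W(t)>0$ because all $v_j$ are positive. For $t\le0$ and $c\in\{c_*,1\}$, put $D=(1-2ct+t^2)^{1/2}$. Then $\Phi_c^{(6)}(t)=720D^{-s-6}C_6^\nu((c-t)/D)>0$, because $(c-t)/D\in[c,1]$. Taylor's formula gives $W(t)>0$ for $t<0$. For $t=e^x>1$ we use $V(t)=t^{-s}V(1/t)\ge\sum_{j\le5}v_jt^{-s-j}$ and obtain
$$
t^\nu W(t)\ge\sum_{j=0}^5v_j\Big[\frac{\nu+j}{\nu+6}e^{(\nu+6)x}-2\sinh((\nu+j)x)\Big]>0,
$$
since $\sinh(ax)/a$ increases with $a>0$.
\end{proof}

The interaction between different pairs of lines will be described by
$$
w_j=2C_j^\nu(c),\qquad\Psi_c(t)=2t^{-6}(\Phi_c-T_5\Phi_c)(t)=w_6+w_7t+\cdots .
$$
Here $0<c<\bar c$, and $\bar c=\bar c(n,m)$ is small. At $c=0$,
$$
\Psi_0(t)=-(\nu)_3\int_0^1(1-y)^2(1+yt^2)^{-\nu-3}\,dy .
$$
This function has a unique, nondegenerate minimum $-(\nu)_3/3$ at $t=0$. Also $\Psi_c(t)\to0$ as $|t|\to\infty$, uniformly for small $c$. Hence $\Psi_c$ has a unique, nondegenerate global minimum point $\tau_*(c)$. We have $w_4>0$, and
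$$
w_5=2(\nu)_3c+O(c^3),\quad w_7=-\tfrac23(\nu)_3(\nu+3)c+O(c^3),\quad w_8=\tfrac1{12}(\nu)_3(\nu+3)+O(c^2).
$$
It follows that $\tau_*=4c+O(c^3)$. For large $t$, $\Psi_c'(t)=w_5t^{-2}+2w_4t^{-3}+O(t^{-4})$. So, for small $\bar c$,
\begin{equation}\label{signs}
w_5>0>w_7,\qquad\tau_*>0,\qquad\Psi_c'(1/\tau_*)>0 .
\end{equation}
Define
$$
\vartheta=1+\frac{v_6}\Lambda,\qquad\omega(c)=-\frac{w_6}\Lambda,\qquad\mu_*(c)=-\frac{\Psi_c(\tau_*)}\Lambda .
$$
The functions $\omega$ and $\mu_*$ are analytic near $c=0$, and even because $\Psi_{-c}(-t)=\Psi_c(t)$. By Lemma \ref{pair} and the expansions above,
\begin{equation}\label{mustar}
\omega(0)=\mu_*(0)\in(0,1),\qquad\mu_*-\omega=\beta c^2+O(c^4)\quad\text{with }\beta>0 .
\end{equation}

\medskip
{\it Step 1. Defining the set $\mathcal S$.} Write $x=(x',x'')\in\R^4\times\R^{n-4}$. Let $\Gamma$ be the group generated by the reflections $x_2\mapsto-x_2$ and $x_4\mapsto-x_4$ and by $O(n-4)$ acting on $x''$. The word invariant refers to $\Gamma$. Choose $\alpha\in(0,\pi/4)$ with $\cos2\alpha=c_*$, and define unit vectors in $\R^4$ by
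$$
e_1^\pm=(\cos\alpha,\pm\sin\alpha,0,0),\qquad e_2^\pm=\Big(\frac c{\cos\alpha},\,0,\,\sqrt{\cos^2\alpha-\frac{c^2}{\cos^2\alpha}},\,\pm\sin\alpha\Big).
$$
Then $e_\ell^+\cdot e_\ell^-=c_*$, and all four products $e_1^\pm\cdot e_2^\pm$ equal $c$. We call $\R e_\ell^\pm$ the lines of type $\ell$, and we denote the union of the four lines by $\Sigma_c$. Let $y_1,\dots,y_4$ be the coordinates of $x'$ in the basis $e_1^\pm,e_2^\pm$, and set
$$
F_c=\sum_{i<j}y_i^2y_j^2+\begin{cases}|x|^2|x''|^2,&m\ge3,\\|x''|^2-\beta_c|x''|^4,&m=2,\end{cases}
$$
where $\beta_c$ is chosen so that $\Delta^2F_c=0$. Thus $F_c$ is invariant and $m$-harmonic. Near the origin,
\begin{equation}\label{F1}
F_c\ge C^{-1}|x|^2\dist(x,\Sigma_c)^2,\qquad|\nabla^lF_c|\le C|x|^{k-l}\quad(l\le2).
\end{equation}
Let $e$ be one of the four vectors. For $\zeta\in\R^4\cap e^\perp$ we have $F_c(te+\zeta)=t^2\mathcal H_e(\zeta)+O(|t||\zeta|^3+|\zeta|^4)$, with a positive definite quadratic form $\mathcal H_e$. Also $\Delta F_c(te)=\kappa_et^{k-2}+O(t^k)$ with $\kappa_e>0$. Finally, if $\zeta\in e^\perp\subset\R^n$ and $|t|$, $|\zeta|/|t|$ are small, then
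\begin{equation}\label{F2}
\nabla^2F_c(te+\zeta)[h,h]\ge C^{-1}t^2|h^\perp|^2-C|\zeta|^2|h|^2,
\end{equation}
where $h^\perp$ is the component of $h$ in $e^\perp$. Indeed, the $(e,e)$ entry of the Hessian is $O(|\zeta|^2)$, the mixed entries are $O(|t||\zeta|)$, and the remaining block is at least $C^{-1}t^2$.

Let $P$ be a homogeneous polynomial of degree six which is positive at the four vectors. Then $P\ge C^{-1}|x|^6-C|x|^5\dist(x,\Sigma_c)$, so \eqref{F1} gives
\begin{equation}\label{pos0}
F_c+P\ge C^{-1}|x|^6\qquad\text{near the origin}.
\end{equation}
This is uniform under small changes of $c$ and $P$.

We define $\mathcal S$ as the set of pairs $(u,\varrho_0)$ which satisfy (a) of Theorem \ref{T2}, with $u$ invariant, and for which
\begin{equation}\label{class}
|\nabla^l(u-F_c-P_6-P_7)|\le C|x|^{29/4-l}\qquad\text{near }0,\quad l=0,1,2 .
\end{equation}
Here $c\in(0,\bar c)$, the $P_j$ are invariant homogeneous polynomials of degree $j$, and $P_6(e_\ell^\pm)>0$ for $\ell=1,2$.

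For $\varrho>0$, let $\mathcal Y$ be the space of continuous functions $\psi$ on $\overline B_\varrho\setminus\{0\}$ with $|x|^{-\theta}\psi\to0$ at the origin. Its norm is $\|\psi\|=\sup|x|^{-\theta}|\psi|$. Put
$$
\mathcal K(x,y)=G(x-y)-T_7[G(\cdot-y)](x),\qquad\mathcal K\psi(x)=\int_{B_\varrho}\mathcal K(x,y)\psi(y)\,dy .
$$
Then $(-\Delta)^m\mathcal K\psi=\psi$. For $l\le3$, the derivative $\nabla_x^l\mathcal K$ is $O(|x|^{8-l}|y|^{-s-8})$ when $|y|\ge2|x|$. It is $O(|x-y|^{-s-l}+|x|^{7-l}|y|^{-s-7})$ otherwise. Since $7<\theta+2m<8$, we get, with $C$ independent of $\varrho$,
\begin{equation}\label{K}
|\nabla^l\mathcal K\psi|\le C\|\psi\|\,|x|^{29/4-l},\qquad l\le3 .
\end{equation}

Every homogeneous polynomial $P(x')$ has a homogeneous harmonic extension of the form $\sum_jb_j|x''|^{2j}\Delta^jP$, with $b_0=1$. Let $P_6$ be this extension of $x_2^6+x_4^6$. Since $kp>\theta$, for small $\varrho$ the map $\psi\mapsto(F_c+P_6+\mathcal K\psi)_+^p$ is a contraction on the invariant part of the unit ball of $\mathcal Y$. By \eqref{pos0} and \eqref{K}, its fixed point gives a pair $(F_c+P_6+\mathcal K\psi,\varrho)\in\mathcal S$. So $\mathcal S$ is nonempty.

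\begin{lemma}\label{outer}
Let $(u,\varrho_0)\in\mathcal S$ and $\varrho<\varrho_0$. There are a finite dimensional space $\mathcal Q$ of $m$-harmonic polynomials which are $O(|x|^8)$, and a bounded linear map $E\mapsto(\psi,\Pi)$ from $\mathcal Y$ to $\mathcal Y\times\mathcal Q$, such that
$$
\psi-pu^{p-1}(\mathcal K\psi+\Pi)=E .
$$
The map preserves invariance.
\end{lemma}

\begin{proof}
By \eqref{K}, $pu^{p-1}\mathcal K$ is compact on $\mathcal Y$. It therefore suffices to show that no nonzero functional annihilates the left side for all $\psi\in\mathcal Y$ and all $m$-harmonic polynomials $\Pi=O(|x|^8)$. Invariance is then obtained by averaging over $\Gamma$.

Such a functional is a measure $\mathfrak m$ on $\overline B_\varrho\setminus\{0\}$ with $\int|x|^\theta d|\mathfrak m|<\infty$. Let
$$
w(y)=\int\mathcal K(x,y)\,pu^{p-1}(x)\,d\mathfrak m(x),\qquad y\ne0 .
$$
Taking $\Pi=0$ gives $\mathfrak m=w\,dy$ on $\overline B_\varrho\setminus\{0\}$. For large $|y|$, $\mathcal K(\cdot,y)$ is a convergent series of $m$-harmonic polynomials of degree at least eight, so $w(y)=0$. By analyticity, $w=0$ outside $\overline B_\varrho$. Consequently $(-\Delta)^mw=pu^{p-1}w$ in all of $B_{\varrho_0}\setminus\{0\}$. In this set $u$ is a positive solution of an analytic elliptic equation, so it is analytic. Hence $w$ is analytic there, and $w\equiv0$.
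\end{proof}

\medskip
{\it Step 2. Selecting the order of the pairs.} Let $(a_1,a_2)$ be a pair of positive numbers. A \emph{move of type} $\ell\in\{1,2\}$ replaces $a_\ell$ by $\vartheta a_\ell$ and $a_{3-\ell}$ by $a_{3-\ell}-\omega a_\ell$. We call the move \emph{free} if $a_{3-\ell}>\mu_*a_\ell$, and \emph{critical} if $a_{3-\ell}=\mu_*a_\ell$. In both cases the new entries are positive, by \eqref{mustar}. The moves act on $\mu=a_2/a_1$ by
$$
\Theta_1(\mu)=\frac{\mu-\omega}\vartheta,\qquad\Theta_2(\mu)=\frac1{\Theta_1(1/\mu)} .
$$
Given types $\ell_1,\dots,\ell_N$, we put $\mu_1=\mu$ and $\mu_{i+1}=\Theta_{\ell_i}(\mu_i)$.

\begin{lemma}\label{word}
Let $\bar c$ be small. For any $c^0\in(0,\bar c)$, $\mu^0>0$ and $\delta>0$, there are $(c,\mu)$ within $\delta$ of $(c^0,\mu^0)$, with $c\in(0,\bar c)$, integers $1<N'<N$, and types $\ell_1,\dots,\ell_N$ such that:
\begin{itemize}
\item[(i)] the moves $N'$ and $N$ are critical and of type $1$, and all other moves are free;
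\item[(ii)] the number of indices $i$ with $\ell_i=\ell_{i-1}$ is even;
\item[(iii)] the map $(c,\mu)\mapsto(\mu_{N'}-\mu_*,\mu_N-\mu_*)$ has nonzero Jacobian at this point.
\end{itemize}
\end{lemma}

\begin{proof}
The inverse maps are $\Theta_1^{-1}(\mu)=\vartheta\mu+\omega$ and $\Theta_2^{-1}(\mu)=\mu/(\vartheta+\omega\mu)$. In the variable $\log\mu$ their derivatives lie in $(0,1)$, and are bounded away from $1$ on compact sets. Moreover $|\partial_c\log\Theta_\ell^{-1}|\le|\omega'|/\omega\le Cc$. Put $\underline\mu(c)=\Theta_1(\mu_*)$. By \eqref{mustar}, $\underline\mu\sim c^2$ and $\partial_c\log\underline\mu=2/c+O(c)$. A move of type $1$ is free exactly when its output exceeds $\underline\mu$. A move of type $2$ is free exactly when its output is below $1/\underline\mu$.

Fix a parameter and a starting value. Form an infinite sequence of moves by using type $1$ when the current value is at least $1$, and type $2$ otherwise. We have $\Theta_1(\mu)<\mu/\vartheta$ and $\Theta_2(\mu)>\vartheta\mu$. So, after an initial run of equal types, the orbit stays in $[\Theta_1(1),1/\Theta_1(1)]$. All later runs have length bounded independently of the parameter.

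Keep the first $L$ types of this sequence. For any $c\in(0,\bar c)$, define a backward orbit by
$$
\hat\mu_{L+1}=\mu_*(c),\qquad\hat\mu_i=\Theta_{\ell_i}^{-1}(\hat\mu_{i+1}).
$$
Since $\Theta_1^{-1}\ge\omega$, $\Theta_2^{-1}\le1/\omega$, and the runs are bounded, all $\hat\mu_i$ after the initial run lie in a compact subinterval of $(0,\infty)$ which depends only on $n,m$. Going backward through the initial run, the values increase if its type is $1$ and decrease if its type is $2$. As $\underline\mu\sim c^2$, all $L$ moves along the backward orbit are free when $\bar c$ is small. At the parameter used to define the sequence, contraction shows that $\hat\mu_1$ tends to the starting value as $L\to\infty$.

We use this construction twice. First take the parameter $c^0$ and the starting value $\underline\mu(c^0)$. The initial run has length $O(|\log c^0|)$. By the chain rule and contraction,
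$$
|\partial_c\log\hat\mu_1|\le Cc\,(1+|\log c^0|),
$$
uniformly in $L$. So, for small $\bar c$, the derivative of $\log\underline\mu(c)-\log\hat\mu_1(c)$ near $c^0$ has a positive lower bound independent of $L$. The value of this function at $c^0$ tends to zero as $L\to\infty$. For large $L$ it therefore has a simple zero $c$, as close to $c^0$ as we wish. This gives the free moves between the two critical ones.

Next take this parameter $c$ and the starting value $\mu^0$, and let $\mu=\hat\mu_1$ for a large $L$. This gives the moves before the first critical one, and (i) holds. The parity of the number of changes of type depends only on $\ell_1$ and $\ell_N$. So increasing the second $L$ by one changes the parity in (ii), and (ii) can be arranged. Finally, $\partial_\mu\mu_{N'}>0$, and along the curve $\mu_{N'}=\mu_*$ the function $\mu_N-\mu_*$ has the simple zero found above. This proves (iii).
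\end{proof}

\medskip
{\it Step 3. Correcting a single bubble.} Fix a smooth radial function $0\le\chi\le1$ which equals $1$ on $B_{1/2}$ and is supported in $B_1$. Let
$$
Z_0=\partial_\lambda\big[\lambda^{-\nu}U(y/\lambda)\big]_{\lambda=1},\qquad Z_i=\partial_iU\quad(1\le i\le n),\qquad Z_i^*=pU^{p-1}Z_i .
$$

\begin{lemma}\label{inner}
For each $M_1$ there are $M_0$ and $L_0$ with the following property. Let $L\ge L_0$ and $\epsilon=L^{-s-2}$, and let $\mathcal R\in C(\overline B_L)$ satisfy $|\mathcal R(y)|\le M_1\epsilon|y|^2$. Then there are a continuous function $g$, supported in $\overline B_L$, and an affine function $A$ such that
\begin{gather}
g=\chi(y/L)\,(Ig+\mathcal R+A)_+^p,\label{g1}\\
0\le g\le M_0U^p,\qquad\int_{\R^n}|g-U^p|\le M_0L^{-2},\label{g2}\\
\Big|\int_{\R^n}AZ_i^*+\int_{B_L}\mathcal RZ_i^*\Big|\le M_0\epsilon L^{-2},\qquad0\le i\le n.\label{g3}
\end{gather}
The map $\mathcal R\mapsto(g,A)$ is continuous and commutes with orthogonal transformations.
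\end{lemma}

\begin{proof}
Let $\mathcal Lv=v-I(pU^{p-1}v)$ act on the space $C_0(\R^n)$ of continuous functions vanishing at infinity. Since $U^{p-1}\sim\langle y\rangle^{-4m}$, this is a compact perturbation of the identity. Its kernel is spanned by $Z_0,\dots,Z_n$. We recall the standard argument; compare \cite{BWW,DPS}. If $\mathcal Lv=0$, iteration gives $|v|\le CU$. Under stereographic projection, $v/U$ becomes an eigenfunction of the conformal operator of order $2m$ on $\mathbb S^n$, with eigenvalue $p$ times the lowest one. The eigenvalue on spherical harmonics of degree $j$ is $\prod_{l=-m}^{m-1}(j+n/2+l)$. It is strictly increasing in $j$, and it equals $p$ times the lowest one at $j=1$.

Since $IZ_i^*=Z_i$, the range of $\mathcal L$ is $\{h:\int hZ_i^*=0,\ 0\le i\le n\}$. We also have
\begin{equation}\label{moments}
\int Z_0^*=\nu\int U^p,\qquad\int y_jZ_i^*=-\delta_{ij}\int U^p\quad(1\le i,j\le n),
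\end{equation}
and the other pairings of $1,y_j$ with $Z_i^*$ vanish by parity. Hence
$$
(v,A)\mapsto\mathcal Lv-I(pU^{p-1}A)
$$
is an isomorphism onto $C_0(\R^n)$, when $A$ is affine and $v$ is orthogonal to all $Z_i^*$.

Extend $\mathcal R$ by zero, and write $Ig=U+v$ and $w=v+A+\mathcal R$. Then \eqref{g1} becomes
\begin{equation}\label{red}
\mathcal Lv-I(pU^{p-1}A)=I(pU^{p-1}\mathcal R+\mathcal N),\qquad\mathcal N=\chi(y/L)(U+w)_+^p-U^p-pU^{p-1}w .
\end{equation}
As $m\ge2$, the function $I(\langle y\rangle^{3-4m})$ is bounded. In particular $\|I(pU^{p-1}\mathcal R)\|_\infty\le CM_1\epsilon$. Suppose that $(v,A)$ has norm $O(\epsilon)$. Then $|w|\le C\epsilon\langle y\rangle^2$ everywhere, and $|w|\le CU(\langle y\rangle/L)^{s+2}$ in $B_L$. Treating $|y|\le L/2$ and $|y|\ge L/2$ separately, we find
$$
|\mathcal N|\le C\epsilon\langle y\rangle^{2-4m}\min\{1,\langle y\rangle/L\}^3,\qquad|\partial_w\mathcal N|\le C\langle y\rangle^{-4m}\min\{1,\langle y\rangle/L\}^3 .
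$$
Thus $\|I\mathcal N\|_\infty\le C\epsilon/L$, and $I\mathcal N$ has Lipschitz constant $O(1/L)$ in $(v,A)$. For large $L$, the contraction principle gives a solution of \eqref{red} with norm $O(\epsilon)$, unique in a ball of that size. It depends continuously and equivariantly on $\mathcal R$.

The bounds on $w$ give $g\le CU^p$ and
$$
\int|g-U^p|\le C\epsilon\int_{B_L}\langle y\rangle^{2-4m}+C\int_{|y|>L/2}U^p\le CL^{-2}.
$$
Testing \eqref{red} against $Z_i^*$ gives \eqref{g3}, because $\int|\mathcal NZ_i|\le C\epsilon L^{-2}$.
\end{proof}

\medskip
{\it Step 4. Estimating the sum of the bubbles.} Fix $(u,\varrho_0)\in\mathcal S$ and $\varepsilon<\varrho<\varrho_0$. Let $c^0,P_6,P_7$ be the data in \eqref{class}, and put $a=P_6(e_1^+)$ and $\mu^0=P_6(e_2^+)/a$. Let $\delta>0$ be small. It will depend only on $u,\varrho,\varepsilon$. Apply Lemma \ref{word}, and from now on let $(c,\mu)$ vary in a small neighborhood of the point which it provides.

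Let $h_6$ and $h_7$ be the harmonic extensions of $x_4^6$ and $x_1x_2^6+x_3x_4^6$. Choose $\beta_6=\beta_6(c,\mu)$ so that $P_6^*=P_6+\beta_6h_6$ takes the values $a$ at $e_1^\pm$ and $\mu a$ at $e_2^\pm$. Fix $|\beta_7|\le\delta$ so that $P_7^*=P_7+\beta_7h_7$ satisfies $a_7:=P_7^*(e_{\ell_1}^+)\ne0$. The polynomial
$$
H=F_c-F_{c^0}+\beta_6h_6+\beta_7h_7
$$
is invariant and $m$-harmonic. It satisfies $|H|\le C\delta|x|^4$ in $B_\varrho$, with $C$ independent of $\delta$.

We now introduce the finite dimensional system which governs the bubbles. Its unknown is
$$
z=(c,\mu,q_1,\dots,q_N,X_2,\dots,X_{N+1},\tau_{N+1},\tau_{N+2}).
$$
Put $(a_{1,1},a_{1,2})=(a,\mu a)$. Define $a_{i+1,\ell}=a_{i,\ell}+q_iv_6$ if $\ell=\ell_i$, and $a_{i+1,\ell}=a_{i,\ell}+q_iw_6$ otherwise. For $2\le i\le N$, let $\gamma_l^i=v_l$ if $\ell_i=\ell_{i-1}$, and $\gamma_l^i=w_l$ otherwise. Set
\begin{align*}
J_1^-&=-|a_7|\mathbf 1_{\{\sigma\ge1\}}-\kappa q_1^{4/s}\mathbf 1_{\{\sigma\le1\}},& J_i^-&=\gamma_7^iq_{i-1}X_i\quad(2\le i\le N),\\
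J_N^+&=\tau_{N+1}^{-s-7}\Psi_c'(1/\tau_{N+1})X_{N+1},&J_{i-1}^+&=\gamma_5^iq_iX_i\quad(2\le i\le N).
\end{align*}
Here $\kappa$ is the positive smooth function of $c$ given after \eqref{A3}. Let $i(j)=j$ for $j\le N$, $i(N+1)=N$ and $i(N+2)=N'$. Let $\mathcal E_0(z)\in\R^{2N+4}$ have the components
\begin{gather}
a_{i,\ell_i}-\Lambda q_i,\qquad J_i^-+J_i^+\qquad(1\le i\le N),\label{E1}\\
\tau_j^6\big(a_{i(j),2}+q_{i(j)}\Psi_c(\tau_j)\big),\qquad\tau_j^7q_{i(j)}\Psi_c'(\tau_j)\qquad(j=N+1,N+2).\label{E2}
\end{gather}

The map $\mathcal E_0$ has a nondegenerate zero $z^0$ with $q_i>0$, $X_i\ne0$ and $X_{N+1}>0$. To see this, solve the equations in order. The first group in \eqref{E1} gives $q_i=a_{i,\ell_i}/\Lambda$, and the recursion for $a_{i,\ell}$ becomes the sequence of moves of Step 2. The second group in \eqref{E2} gives $\tau_j=\tau_*(c)$. The first group in \eqref{E2} then says that the moves $N'$ and $N$ are critical. By Lemma \ref{word}, this determines $(c,\mu)$ nondegenerately. The second group in \eqref{E1} is triangular in $X_2,\dots,X_{N+1}$. It gives
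$$
J_1^+>0,\qquad J_i^+=-\frac{\gamma_7^iq_{i-1}}{\gamma_5^iq_i}J_{i-1}^+ .
$$
By \eqref{signs}, the sign changes exactly when $\ell_i=\ell_{i-1}$. So Lemma \ref{word}(ii) and \eqref{signs} yield $X_{N+1}>0$. We restrict $z$ to a small closed ball $\mathcal Z$ about $z^0$, on which these signs persist and $\mathcal E_0$ is a diffeomorphism.

Next we place the bubbles. Let $r>0$ be small and $\eta=r^{\min\{1,\sigma\}}$. Let $q_*\in(0,\eta^2]$ be arbitrary. Define signed scales by
$$
|t_1|=r,\quad a_7t_1<0,\qquad t_i=\eta X_it_{i-1}\quad(2\le i\le N),\qquad t_j=t_{i(j)}\quad(j>N).
$$
Put $\tau_j=1$ for $j\le N$, $\ell_{N+1}=\ell_{N+2}=2$, $q_{N+1}=\eta X_{N+1}$ and $q_{N+2}=q_*$. For $1\le j\le N+2$, define the center and width of the $j$th bubble by
$$
\xi_j=t_j(\tau_je_{\ell_j}^++t_j^2\zeta_j),\qquad c_{n,m}\lambda_j^\nu=q_j|t_j|^{s+6}.
$$
Here $\zeta_j\in\R^4$ is orthogonal to $e_{\ell_j}^+$ and is fixed by the stabilizer $\Gamma_j$ of $e^+_{\ell_j}$ in $\Gamma$. Each center has one mirror image under $\Gamma$. Let $r_j$ and $\lambda_j^0$ be the values of $|t_j|$ and $\lambda_j$ at $z^0$, and define $L_j$ by $L_j^{-s-2}=r_j^{k-2}(\lambda_j^0)^{\nu+2}$. With $d_j=\lambda_jL_j$, we have
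\begin{equation}\label{sizes}
\lambda_j\sim q_j^{2/s}r_j^{2+12/s},\qquad d_j^{s+2}\sim q_jr_j^{s+8-k},\qquad L_j\ge C^{-1}r_j^{-1-8/s}.
\end{equation}
In particular $d_j=o(r_j)$. The balls of radius $d_j$ about the centers and their mirror images are therefore disjoint.

Let $\mathcal D$ be the closed convex set of all $(z,\zeta,\psi,\Pi,g_1,\dots,g_{N+2})$ such that:
\begin{itemize}
\item $z\in\mathcal Z$ and $|\zeta_j|\le M_2$;
\item $(\psi,\Pi)\in\mathcal Y\times\mathcal Q$ is invariant and $\|\psi\|+\|\Pi\|\le M_3\delta\le1$;
\item $g_j$ is continuous, $\Gamma_j$-invariant, supported in $\overline B_{L_j}$, and satisfies \eqref{g2} with $L=L_j$.
\end{itemize}
The constants are chosen in the order $M_3$, $\delta$, $M_1$, $M_0$, $M_2$, and then $r\to0$. All estimates below are uniform on $\mathcal D$ and, most importantly, uniform in $q_*$.

Put $f_j(x)=\lambda_j^{-\nu p}g_j((x-\xi_j)/\lambda_j)$ and $\chi_j(x)=\chi((x-\xi_j)/d_j)$. We write $\sum'$ for a sum which includes the mirror images. Define the correction $u_0=\mathcal K\psi+\Pi$, and let
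\begin{equation}\label{ansatz}
\tilde u=u+H+u_0+\sum\nolimits'(If_j-T_5If_j),\qquad R_j=\tilde u-If_j .
\end{equation}
The polynomials $T_5If_j$ are $m$-harmonic, since $f_j$ vanishes near the origin. By \eqref{g2},
\begin{equation}\label{Ifj}
If_j\sim\lambda_j^\nu(\lambda_j+|x-\xi_j|)^{-s},\qquad\Big|\sum\nolimits'(If_j-T_5If_j)\Big|\le Cr|x|^5\quad\text{for }|x|\ge2r .
\end{equation}

We compare \eqref{ansatz} with the point potentials
$$
\mathcal P_j(x)=q_j|t_j|^{s+6}\sum_\pm(1-T_5)\,|x-t_j\tau_je_{\ell_j}^\pm|^{-s}.
$$
Suppose that $|y|\sim r_j$ and $|x-y|\ge C^{-1}r_j$. For $l\le2$, the $l$th derivatives in $x$ of $(1-T_5)|x-y|^{-s}$ are $O(r_j^{-s-6}|x|^{6-l})$. A derivative in $y$ costs a factor $1/r_j$. By \eqref{g2}, the mass of $f_j$ agrees with that of the point charge up to a relative error $O(L_j^{-2})$. Its mean distance from $t_j\tau_je_{\ell_j}^+$ is $O(\lambda_j+r_j^3)$. By \eqref{sizes}, $L_j^{-2}+\lambda_j/r_j+r_j^2=o(r)$. Together with \eqref{class} and \eqref{K}, this gives
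\begin{equation}\label{expand}
\nabla^l(\tilde u-F_c)=\nabla^l\Big(P_6^*+P_7^*+\sum_j\mathcal P_j\Big)+o(r)|x|^{6-l},\qquad l\le2 .
\end{equation}
This holds for $|x|\le Cr$, outside the balls of radius $C^{-1}r_j$ about the centers and their mirror images. In the ball about $\xi_j$, \eqref{expand} holds with $R_j$ in place of $\tilde u$, provided the pole at $t_j\tau_je^+_{\ell_j}$ is deleted from $\mathcal P_j$ and its Taylor polynomial is kept. In particular,
\begin{equation}\label{Rj}
|\nabla^l(R_j-F_c)|\le Cr_j^{6-l}\qquad\text{near }\xi_j,\quad l\le2,
\end{equation}
where $C$ does not depend on $M_0$ or $M_2$ once $r$ is small.

By \eqref{F1} and \eqref{Rj}, the function
$$
\mathcal R_j(y)=\lambda_j^\nu\big[R_j(\xi_j+\lambda_jy)-R_j(\xi_j)-\lambda_j\nabla R_j(\xi_j)\cdot y\big]
$$
satisfies the hypothesis of Lemma \ref{inner} with $L=L_j$. The constant $M_1$ is independent of $M_0$ and $M_2$. We take $M_0$ from that lemma. Let $(\hat g_j,A)$ be its output, and put $A_j(x)=\lambda_j^{-\nu}A((x-\xi_j)/\lambda_j)$.

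To compute $A_j$, insert in \eqref{g3} the Taylor expansion of the quartic polynomial $F_c$ at $\xi_j$. By \eqref{Rj}, the rest of $\mathcal R_j$ is $O(\lambda_j^{\nu+2}r_j^4|y|^2)$. Use \eqref{moments}, parity, the bound $|\nabla^3F_c|\le Cr_j$ near $\xi_j$, and $\int|y|^2Z_0^*=(\nu+2)\int|y|^2U^p$. With $b=\int|y|^2U^p\big/\big(2n\int U^p\big)$, we obtain
\begin{align*}
A_j(\xi_j)&=-b(1+2/\nu)\lambda_j^2\Delta F_c(\xi_j)+o(\lambda_j^2r_j^{k-2}),\\
\nabla A_j&=-b\lambda_j^2\nabla\Delta F_c(\xi_j)+O(\lambda_jr_j^{k-2}L_j^{-2}+\lambda_jr_j^4).
\end{align*}
By \eqref{sizes}, $\lambda_j^2r_j^{k-2}\sim q_j^{4/s}r_j^{6+\sigma}$. The last error term is $o(r)q_j^{2/s}r_j^5$, because $k-3+28/s>1$. Hence
\begin{equation}\label{A2}
|A_j(\xi_j)|\le Cq_j^{4/s}r_j^{6+\sigma},\qquad|\nabla A_j|\le Cq_j^{2/s}r_j^5\big(r_j^\sigma+o(r)\big),
\end{equation}
and
\begin{equation}\label{A3}
\xi_1\cdot\nabla A_1-6A_1(\xi_1)=r^6\big(\kappa q_1^{4/s}r^\sigma+o(\eta)\big).
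\end{equation}
Here $\kappa=b\,(8+12/\nu-k)\,c_{n,m}^{-4/s}\kappa_e>0$, with $e=e_{\ell_1}^+$.

\medskip
{\it Step 5. Constructing the solution $\tilde u$.} Let $D_j=R_j-A_j$. We want $D_j(\xi_j)=0$ and $\nabla D_j(\xi_j)=0$. Equivalently, we want
$$
D_j(\xi_j)=0,\qquad(x\cdot\nabla-6)D_j(\xi_j)=0,\qquad\nabla^\perp D_j(\xi_j)=0,
$$
where $\nabla^\perp$ is the component orthogonal to $e^+_{\ell_j}$. Divide the first two expressions by $t_j^6$. When $j\le N$, divide the second one also by $\eta$. Let $\mathcal E\in\R^{2N+4}$ be the resulting vector. We claim that
\begin{equation}\label{limit}
\mathcal E=\mathcal E_0(z)+o(1).
\end{equation}

On $\R^4$, $F_c$ is homogeneous of degree four. So its contribution to either expression is $O(r_j^8)$. In the other terms of \eqref{expand} we may replace $\xi_j$ by $t_j\tau_je^+_{\ell_j}$, again with error $O(r_j^8)$. It remains to evaluate these terms on a line.

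Let $i,h\le N$ and $x=t_i\tau e_\ell^+$, with $|\tau|\sim1$. Then $\mathcal P_h(x)=q_ht_h^6(Y-T_5Y)(\tau t_i/t_h)$, where $Y=V$ if $\ell=\ell_h$ and $Y=2\Phi_c$ otherwise. If $Y_l$ are the Taylor coefficients of $Y$, it follows that
\begin{equation}\label{line}
t_i^{-6}\mathcal P_h(x)=\begin{cases}q_h\big(Y_6\tau^6+Y_7\tau^7\,t_i/t_h\big)+O(\eta^2),&h<i,\\-q_hY_5\tau^5\,t_h/t_i+O(\eta^2),&h>i.\end{cases}
\end{equation}
This expansion may be differentiated in $\tau$. The terms of degree six, together with $P_6^*$, add up to $a_{i,\ell}\tau^6$. They are annihilated by $\tau\partial_\tau-6$.

At $\xi_i$ with $i\le N$, the regular part of $t_i^{-6}\mathcal P_i$ is $q_i(\Phi_{c_*}-T_5V)(\tau)$. Its value at $\tau=1$ is $-\Lambda q_i$, which gives the first component in \eqref{E1}. Since $\Phi_{c_*}'(1)=-\nu\Phi_{c_*}(1)$, \eqref{balance} shows that $\tau\partial_\tau-6$ annihilates this regular part at $\tau=1$. Up to $o(\eta)$, the remaining contributions to $t_i^{-6}(x\cdot\nabla-6)D_i(\xi_i)$ are the following.
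\begin{itemize}
\item For $i\ge2$, the pair $i-1$ contributes $\eta J_i^-$, by \eqref{line}. The terms $P_7^*$ and $A_i$ contribute $o(\eta)$, by \eqref{A2} and $r_i=o(r)$.
\item For $i=1$, the terms $P_7^*$ and $A_1$ contribute $-|a_7|r-\kappa q_1^{4/s}r^\sigma=\eta J_1^-+o(\eta)$, by \eqref{A3}.
\item For $i<N$, the pair $i+1$ contributes $\eta J_i^+$, by \eqref{line}, and the pair $N+1$ contributes $O(\eta^2)$.
\item For $i=N$, we have $t_N^{-6}\mathcal P_{N+1}=\eta X_{N+1}\tau_{N+1}^{-s-6}\tau^6\Psi_c(\tau/\tau_{N+1})$, which contributes $\eta J_N^+$.
\end{itemize}
The pair $N+2$ contributes $O(q_*)=O(\eta^2)$, and so do the pairs $h\le N$ with $|h-i|\ge2$. This gives the second component in \eqref{E1}.

For $j>N$ and $\tau$ near $\tau_*$, \eqref{expand} and \eqref{line} give
\begin{equation}\label{side}
t_j^{-6}(R_j-F_c)(t_j\tau e_2^+)=\tau^6\big(a_{i(j),2}+q_{i(j)}\Psi_c(\tau)\big)+o(1)\qquad\text{in }C^2 .
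\end{equation}
With \eqref{A2}, this gives \eqref{E2} and proves \eqref{limit}.

In the transversal directions, \eqref{Rj} and \eqref{A2} yield
\begin{equation}\label{trans}
t_j^{-5}\nabla^\perp D_j(\xi_j)=\tau_j^2\nabla\mathcal H_e(\zeta_j)+O(1),\qquad e=e^+_{\ell_j}.
\end{equation}
The bound on the last term is independent of $M_2$ for small $r$. Both sides are fixed by $\Gamma_j$, so they lie in the same subspace as $\zeta_j$.

Away from the bubbles, the error is
$$
E=\Big(1-\sum\nolimits'\chi_j\Big)\tilde u_+^p-u^p-pu^{p-1}u_0 .
$$
Where $\chi_j\ne1$, \eqref{Ifj} and \eqref{sizes} give $If_j\le C\lambda_j^\nu d_j^{-s}\le Cr_j^k$. Using Taylor's formula for $|x|\le|\xi_j|/2$, we get $|If_j-T_5If_j|\le C|x|^k$ on this set. Hence $|E|\le C|x|^{kp}$. Since $kp>\theta$, the region $|x|\le2r$ contributes $o(1)$ to $\|E\|$. For $|x|\ge2r$ we use $0\le u\le C|x|^k$, $|H|\le C\delta|x|^k$, $|u_0|\le CM_3\delta|x|^k$ and \eqref{Ifj}. The result is
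$$
\|E\|\le C'\delta+C'(M_3\delta)^{\min\{p,2\}}+o(1),
$$
where $C'$ depends only on $u$ and $\varrho$. Let $(\hat\psi,\hat\Pi)$ be the image of $E$ under the map of Lemma \ref{outer}. If $M_3$ is large and then $\delta$ is small, both depending only on $u$ and $\varrho$, then $\|\hat\psi\|+\|\hat\Pi\|\le M_3\delta$ for small $r$.

Finally, put
$$
\hat z=\mathcal E_0^{-1}(\mathcal E_0(z)-\mathcal E),\qquad\hat\zeta_j=\zeta_j-(\tau_j^2\nabla\mathcal H_e)^{-1}\big(t_j^{-5}\nabla^\perp D_j(\xi_j)\big).
$$
By \eqref{limit}, $\hat z=z^0+o(1)$. By \eqref{trans}, $|\hat\zeta_j|\le M_2$ if $M_2$ is large. Thus $(z,\zeta,\psi,\Pi,g)\mapsto(\hat z,\hat\zeta,\hat\psi,\hat\Pi,\hat g)$ is a continuous map of $\mathcal D$ into itself. Its image is relatively compact. Indeed, for fixed $r$ and $q_*$, the functions $\mathcal R_j$ are bounded in $C^2$, the functions $\tilde u$ and $u_0$ are bounded in $C^1$, and $|E|\le C|x|^{kp}$ with $kp>\theta$. Schauder's theorem gives a fixed point, for every small $r$ and every $q_*\in(0,\eta^2]$.

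At the fixed point, $A_j$ is the first order Taylor polynomial of $R_j$ at $\xi_j$. So \eqref{g1} reads $f_j=\chi_j\tilde u_+^p$. Lemma \ref{outer} gives $\psi=(1-\sum'\chi_j)\tilde u_+^p-u^p$. Therefore
$$
(-\Delta)^m\tilde u=u^p+\psi+\sum\nolimits'f_j=\tilde u_+^p\qquad\text{in }B_\varrho,
$$
and $\tilde u\in C^{2m}(B_\varrho)$ by elliptic regularity. Moreover $z=z^0+o(1)$.

\medskip
{\it Step 6. Showing that $\tilde u$ is positive.} By \eqref{class}, \eqref{K} and \eqref{Ifj},
$$
\tilde u=F_c+P_6^*+O(|x|^7)+O(r|x|^5)\qquad\text{for }|x|\ge2r .
$$
The constant in the first error term is independent of $\delta$. By \eqref{pos0}, there is $\varrho_1\in(0,\varepsilon)$, independent of small $\delta$, such that $\tilde u>0$ for $Cr\le|x|\le\varrho_1$. For $\varrho_1\le|x|\le\varrho$ we have $|\tilde u-u|\le C''\delta+o(1)$, where $C''$ depends only on $u$ and $\varrho$. We fix $\delta$ so small that, for small $r$,
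\begin{equation}\label{close}
|\tilde u-u|\le\min\{\varepsilon,\tfrac12\}\,u\qquad\text{for }\varrho_1\le|x|\le\varrho .
\end{equation}

It remains to consider $0<|x|\le Cr$. Suppose that $\tilde u(x_r)\le0$ at such a point, along a sequence $r\to0$ with arbitrary admissible values of $q_*$. By \eqref{expand}, \eqref{Rj} and $If_j\ge0$, we have $\tilde u-F_c\ge-C|x|^6$ in this region. So \eqref{F1} gives $\dist(x_r,\Sigma_c)\le C|x_r|^2$. After passing to a subsequence and reflecting, we may assume that the nearest line is $\R e_\ell^+$. Below, $a_{i,\ell}$, $q_i$ and $\Psi_c$ are evaluated at $z^0$. There are three cases.

In the first case, $|x_r|/r_i$ tends to $0$ or $\infty$ for every $i$. Then \eqref{expand} shows that $(\tilde u-F_c)(x_r)/|x_r|^6$ tends to one of the numbers $a_{i,\ell}>0$. Since $F_c\ge0$, this is a contradiction.

In the second case, $x_r/t_i\to\tau e_\ell^+$ for some $i\le N$ and $\tau\ne0$, and $\ell=\ell_i$. If $\tau\ne1$, then $t_i^{-6}(\tilde u-F_c)(x_r)\to q_iW(\tau)>0$, by \eqref{line} and Lemma \ref{pair}. If $\tau=1$, this quantity tends to $+\infty$, by \eqref{Ifj} and \eqref{Rj}. Both are impossible.

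In the third case, $x_r/t_i\to\tau e_\ell^+$ with $\tau\ne0$ and $\ell\ne\ell_i$. Then
$$
\liminf t_i^{-6}(\tilde u-F_c)(x_r)\ge\tau^6\big(a_{i,\ell}+q_i\Psi_c(\tau)\big)\ge\tau^6(a_{i,\ell}-\mu_*a_{i,\ell_i})\ge0 .
$$
The lower limit is positive unless the move $i$ is critical and $\tau=\tau_*$. So $i=i(j)$ for some $j>N$, $|x_r-\xi_j|=o(r_j)$, and $F_c(x_r)=o(r_j^6)$. By \eqref{F1}, the whole segment from $\xi_j$ to $x_r$ lies within $o(r_j^2)$ of the line $\R e_2^+$. On this segment $\nabla^2(R_j-F_c)=O(r_j^4)$. By \eqref{expand} and \eqref{side}, its entry in the direction of the line is $t_j^4(\tau_*^6q_i\Psi_c''(\tau_*)+o(1))$, and $\Psi_c''(\tau_*)>0$. Combining this with \eqref{F2}, we get $\nabla^2R_j\ge C^{-1}r_j^4$ on the segment.

Let $d=|x_r-\xi_j|$. Since $A_j$ is tangent to $R_j$ at $\xi_j$, \eqref{A2} and Young's inequality give
$$
R_j(x_r)\ge C^{-1}r_j^4d^2-o(1)\,q_j^{4/s}r_j^6 .
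$$
Put $d_0=q_j^{1/(s+2)}r_j$, and note that $\lambda_j\le d_0$. Considering $d\ge d_0$ and $d\le d_0$ separately and using \eqref{Ifj}, we find
$$
r_j^4d^2+If_j(x_r)\ge C^{-1}q_j^{2/(s+2)}r_j^6 .
$$
As $q_j\le1$ and $4/s>2/(s+2)$, we conclude that $\tilde u(x_r)>0$, a contradiction. Hence $\tilde u>0$ in $B_\varrho\setminus\{0\}$ for all small $r$, uniformly in $q_*$.

Each $If_j$ is smooth near the origin. So \eqref{ansatz} and \eqref{K} show that $\tilde u$ has an expansion \eqref{class} with parameter $c$. Its sixth order term takes the values $a_{N+1,\ell}+o(1)>0$ at $e_\ell^\pm$. Thus $(\tilde u,\varrho)\in\mathcal S$, and \eqref{close} gives the first inequality in Theorem \ref{T2}(b).

Now fix $r$ small, and let $\xi=\xi_{N+2}$. As $q_*$ varies, $|\xi|$ stays in a compact subinterval of $(0,\varepsilon)$, on which $\varphi$ is bounded. On the other hand, \eqref{Ifj} and \eqref{A2} give
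$$
\tilde u(\xi)\ge C^{-1}\lambda_{N+2}^{-\nu}-C\longrightarrow\infty\qquad\text{as }q_*\to0 .
$$
So $\tilde u(\xi)>\varphi(|\xi|)$ when $q_*$ is small enough. This proves Theorem \ref{T2}. \hfill$\square$

\end{document}
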